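\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of tightness for Poisson cylinder cover times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let cylinders of radius one arrive in $\BR^d$ according to an isometry
invariant Poisson process. Broman and Mussini proved that, under a condition
on the covering numbers of $A$, the set $nA$ is covered at time
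$\dim_B(A)(\log n+\log\log n)$ up to a tight error. We give a short,
self-contained proof which uses only a union bound and Chebyshev's inequality.
It yields tail bounds for the cover time of every bounded set, and these show
that the condition is also necessary. The same covariance estimate gives their
Gumbel limit for separated finite sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random covering has a long history. Dvoretzky \cite{Dvor} asked when randomly
placed arcs of prescribed lengths cover the circle, and Shepp \cite{Shepp}
found the exact criterion. If the random sets instead arrive over time, the
question becomes how long one has to wait until a large target is covered. For
bounded random sets, Janson \cite{Jan} obtained a Gumbel limit in every
dimension.

Unbounded random sets create dependence between distant parts of the target.
Belius \cite{Belius} showed that the Gumbel limit survives when finite subsets
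of $\mathbb{Z}^d$ are covered by random interlacements. Broman and Mussini
\cite{BM} then adapted his method to the covering of subsets of $\BR^d$ by
infinite cylinders.

\medskip

Our purpose is to give a simpler proof of the main theorem of \cite{BM}. We
describe the model briefly here, and in full in Section \ref{sec:model}. Fix
$d\geq 2$. Lines in $\BR^d$ arrive according to a Poisson process whose law is
invariant under isometries, at such a speed that a given unit ball is hit at
rate one. Each line covers the points within distance one of it. Let $\cC_t$ be
the region covered at time $t$, and define the {\em cover time} of a nonempty
bounded set $A$ by
\[
\cT(A):=\inf\{t>0: A\subset \cC_t\}.
\]
We write $N_\delta(A)$ for the least number of cubes of side $\delta$ that
cover $A$, and $\dim_B(A)$ for the box dimension of $A$.

\begin{theo}[{\cite[Theorem 1.1]{BM}}]\label{thm:main}
Suppose that $A\subset\BR^d$ has box dimension $\alpha=\dim_B(A)$ and that
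\begin{equation}\label{eqn:cond}
0<\liminf_{\delta\to0}\delta^{\alpha}N_\delta(A)
\leq\limsup_{\delta\to0}\delta^{\alpha}N_\delta(A)<\infty.
\end{equation}
Then the random variables $\cT(nA)-\alpha(\log n+\log\log n)$, $n\geq2$, form a
tight family.
\end{theo}

\noindent
{\bf Remarks:} The index starts at $2$ only because $\log\log 1$ is undefined.
The value $\alpha=0$ is allowed. As in \cite{BM}, we do not identify a limit
law for $\cT(nA)$.

\medskip

We deduce Theorem \ref{thm:main} from the following bounds, which require no
regularity of the set.

\begin{theo}\label{thm:tails}
Let $A\subset\BR^d$ be nonempty and bounded, let $t\geq d$, and put
$\lambda:=e^{-t}N_{1/t}(A)$. Then
\[
\BP(\cT(A)>t)\leq c_1\lambda
\qquad\text{and}\qquad
\BP(\cT(A)\leq t)\leq\frac{c_2}{\lambda}+\frac4t.
\]
\end{theo}

The second result of \cite{BM} concerns finite sets. For such a set $\BD$, let
$|\BD|$ be its cardinality and let $\Sep(\BD)$ be the smallest distance between
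two distinct points of $\BD$ (infinite if $|\BD|=1$). This result is not needed
for Theorem \ref{thm:main}, but it follows from our estimates with little extra
work.

\begin{theo}[{\cite[Theorem 1.2]{BM}}]\label{thm:gumbel}
If the finite sets $\BD_n\subset\BR^d$ satisfy $|\BD_n|\to\infty$ and
$\Sep(\BD_n)\log|\BD_n|\to\infty$, then for every $z\in\BR$,
\[
\BP(\cT(\BD_n)-\log|\BD_n|\leq z)\to\exp(-e^{-z}).
\]
\end{theo}

\bigskip

Let us compare the two proofs of Theorem \ref{thm:main}. (Numbered references
to \cite{BM} are to the 2017 arXiv version.) The argument in \cite{BM}, which
is the only earlier one we know, passes through a quantitative Gumbel
approximation for finite sets. The process is stopped shortly before the cover
time, the surviving points are shown to be far apart and concentrated in
number, and their remaining cover times are decoupled. The approximation is
then applied twice, the second time to a rescaled process.

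We dispense with all of these steps and look at the single time $t$. A union
bound over cubes of side $1/t$ gives the upper tail. Chebyshev's inequality for
the number of uncovered points in a net of mesh $1/(2t)$ gives the lower tail.
Two observations keep the variance computation short.
\begin{itemize}
\item The measure of the lines which cover $x$ but not $y$ satisfies the
triangle inequality. The estimate for nearby points therefore follows from the
easy estimate for distant points. This replaces the computation with spherical
caps and incomplete beta functions in \cite[Proposition 3.4]{BM}.
\item All pairs within distance $t^2$ are controlled by one fixed, rapidly
decaying function of $t\|x-y\|$, and the other pairs are almost uncorrelated.
This replaces \cite[Lemmas 4.2 and 5.4]{BM}.
\end{itemize}

The general scheme is not new. Peres, Sinclair, Sousi and Stauffer
\cite[Section 4]{PSSS} used first and second moments on nets, with pairs split
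at a polylogarithmic distance, to find the leading order of the time for
Brownian particles to cover $nA$. D\"oring, de Jonge and Yang \cite{DJY} used a
union bound and a second moment to find the leading order of the coverage
radius in a related cylinder model. To reach precision $O(1)$ we use a mesh of
order $1/\log n$ and require each small cell to be covered by one cylinder.
Both of these ideas come from \cite{BM}, where pair probabilities are also
summed at an intermediate stage. No result of these three papers is used below.

\bigskip

Section \ref{sec:model} sets up the model. Section \ref{sec:prel} contains the
geometric estimate, Section \ref{sec:cov} turns it into a covariance bound, and
Section \ref{sec:main} proves Theorems \ref{thm:tails} and \ref{thm:main}. The
rest is supplementary: Section \ref{sec:gumbel} proves Theorem
\ref{thm:gumbel}, and Section \ref{sec:appl} gives two further consequences of
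Theorem \ref{thm:tails}.

\medskip

Throughout, $c_1$ and $c_2$ are fixed constants depending only on $d$, and
$B(x,\rho)$ is the closed Euclidean ball with centre $x$ and radius $\rho$.

\section{Model and definitions}\label{sec:model}

\subsection{The Poisson cylinder model}

Let $\sigma$ be the uniform probability measure on the sphere $S^{d-1}$, and
let $\kappa_{d-1}$ be the volume of the unit ball in $\BR^{d-1}$. The isometry
invariant measure on lines (see \cite[Section 13.2]{SW}), normalized as in
\cite{BM}, is
\[
\mu(\mathcal{E})=\frac1{\kappa_{d-1}}\int_{S^{d-1}}\int_{u^\perp}
\mathbf{1}(w+\BR u\in\mathcal{E})\,dw\,\sigma(du).
\]
Write $\cL_{x,\rho}$ for the set of lines meeting $B(x,\rho)$, and
$\cL_x:=\cL_{x,1}$. For each $u$, the ball $B(x,\rho)$ projects to a ball of
radius $\rho$ in $u^\perp$. Hence
\begin{equation}\label{eqn:ball}
\mu(\cL_{x,\rho})=\rho^{d-1},
\end{equation}
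and the restriction of $\mu$ to $\cL_x$ is a probability measure under which
the direction of the line is uniform.

Take a Poisson process of pairs $(L,s)$, where $L$ is a line and $s>0$, with
intensity $\mu(dL)\,ds$. Let $\omega_t$ consist of the lines with $s\leq t$. A
set $\mathcal{E}$ of lines then contains no line of $\omega_t$ with probability
$e^{-t\mu(\mathcal{E})}$. The covered region is
\[
\cC_t:=\{x\in\BR^d:\omega_t\cap\cL_x\neq\emptyset\}.
\]
Almost surely, a bounded set meets only finitely many cylinders in any bounded
time interval. Thus $\cT(A)\leq t$ if and only if $A\subset\cC_t$.

\subsection{Box dimensions}

The lower and upper box dimensions $\underline{\dim}_B(A)$ and
$\overline{\dim}_B(A)$ are the lower and upper limits of
$\log N_\delta(A)/\log(1/\delta)$ as $\delta\to0$. When they agree, their value
is $\dim_B(A)$. We need only that $N_\delta(A)$ is nonincreasing in $\delta$,
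and that
\begin{equation}\label{eqn:scale}
N_\delta(nA)=N_{\delta/n}(A).
\end{equation}

\section{A preliminary result on lines meeting two balls}\label{sec:prel}

By invariance, $\mu(\cL_x\cap\cL_y)$ depends only on $r=\|x-y\|$. We denote it
by $\gamma(r)$, so that $\mu(\cL_x\setminus\cL_y)=1-\gamma(r)$. Part $a)$ of
the next lemma is a weak form of \cite[Lemma 3.1]{TW}.

\begin{lemma}\label{lem:geom}
For every $r>0$,
\[
a)\quad\gamma(r)\leq\frac2r,\qquad\qquad
b)\quad 1-\gamma(r)\geq\frac{r}{8+2r}.
\]
\end{lemma}

\noindent
{\bf Proof.}
For $a)$ we may assume $r\geq2$. If a line with direction $u$ belongs to
$\cL_0\cap\cL_{re_1}$, then the projection of $re_1$ onto $u^\perp$ has length
at most $2$, that is, $r\sqrt{1-u_1^2}\leq2$. Let $\varphi$ be the polar angle
of $(u_1,u_2)$, which is uniform when $u$ is. Since $|u_1|\leq|\cos\varphi|$,
we must have $|\sin\varphi|\leq2/r$. Therefore
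\[
\gamma(r)\leq\frac2\pi\arcsin\frac2r\leq\frac2r.
\]

For $b)$, put $k=\lceil4/r\rceil\leq(4+r)/r$ and $x_j=jre_1$. A line in
$\cL_{x_0}\setminus\cL_{x_k}$ belongs to $\cL_{x_j}\setminus\cL_{x_{j+1}}$ for
some $0\leq j<k$. As $kr\geq4$, part $a)$ gives
\[
\frac12\leq1-\gamma(kr)\leq k(1-\gamma(r))\leq\frac{4+r}{r}(1-\gamma(r)),
\]
which is the claim.
\fbox{}

\section{The covariance lemma}\label{sec:cov}

Given $t$, let $I_x$ be the indicator that $x\notin\cC_t$, so that
$\BE I_x=e^{-t}$. For $s,K\geq 0$, define
\[
f(s):=\exp\left(-\frac{s}{8+2s^{2/3}}\right),\qquad
\eta(K):=\sum_{j\geq\lfloor K\rfloor}(4j+5)^df(j).
\]
The function $f$ is decreasing, and $f(s)\leq\exp(-s^{1/3}/10)$ for $s\geq1$.
Thus $\eta(K)$ is finite, and it tends to $0$ as $K\to\infty$.

\begin{lemma}\label{lem:cov}
Let $t\geq2$ and $K\geq1/2$. Let $\BD$ be a finite set with
$\Sep(\BD)\geq K/t$, and put $m:=e^{-t}|\BD|$. Then
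\[
\sum_{x,y\in\BD,\ x\neq y}\Cov(I_x,I_y)\leq\eta(K)\,m+\frac{4m^2}{t}.
\]
\end{lemma}

\noindent
{\bf Proof.}
Let $r=\|x-y\|>0$. Since $\mu(\cL_x\cup\cL_y)=2-\gamma(r)$,
\[
\Cov(I_x,I_y)=e^{-2t}\bigl(e^{t\gamma(r)}-1\bigr).
\]

If $r>t^2$, then $t\gamma(r)\leq2/t\leq1$ by Lemma \ref{lem:geom} $a)$. As
$e^v-1\leq2v$ on $[0,1]$, the covariance is at most $4e^{-2t}/t$. These pairs
contribute at most $4m^2/t$ in total.

If $r\leq t^2$, then $r\leq(tr)^{2/3}$, and Lemma \ref{lem:geom} $b)$ gives
\[
\Cov(I_x,I_y)\leq e^{-t}e^{-t(1-\gamma(r))}
\leq e^{-t}\exp\left(-\frac{tr}{8+2r}\right)\leq e^{-t}f(tr).
\]
Fix $x\in\BD$. The open balls of radius $1/4$ centred at the points of $t\BD$
are disjoint. Comparing volumes, at most $(4j+5)^d$ points $y\in\BD$ satisfy
$j\leq t\|x-y\|<j+1$. Hence $\sum_{y\neq x}f(t\|x-y\|)\leq\eta(K)$. Summing
over $x$, these pairs contribute at most $\eta(K)m$.
\fbox{}

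\section{The tail bounds and proof of Theorem \ref{thm:main}}\label{sec:main}

\noindent
{\bf Proof of Theorem \ref{thm:tails}.}
Cover $A$ by $N_{1/t}(A)$ cubes of side $1/t$. A cube with centre $x$ lies in
$B(x,\rho)$, where $\rho=\sqrt d/(2t)<1$, so it is covered as soon as a line
meets $B(x,1-\rho)$. By \eqref{eqn:ball}, a union bound and the inequality
$(1-\rho)^{d-1}\geq1-(d-1)\rho$,
\[
\BP(\cT(A)>t)\leq N_{1/t}(A)\,e^{-t(1-\rho)^{d-1}}
\leq e^{(d-1)\sqrt d/2}\,\lambda=:c_1\lambda.
\]

Next, let $\BD$ be a maximal subset of $A$ with $\Sep(\BD)\geq1/(2t)$. It is
finite since $A$ is bounded. By maximality, the cubes of side $1/t$ centred at
its points cover $A$, and so $m:=e^{-t}|\BD|\geq\lambda$. The number
$X=\sum_{x\in\BD}I_x$ of uncovered points has mean $m$, and it vanishes if
$\cT(A)\leq t$. We apply Chebyshev's inequality, bounding the diagonal terms of
the variance by $\Var I_x\leq e^{-t}$ and the others by Lemma \ref{lem:cov}:
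\[
\BP(\cT(A)\leq t)\leq\frac{\Var X}{m^2}
\leq\frac{1+\eta(1/2)}{m}+\frac4t\leq\frac{c_2}{\lambda}+\frac4t,
\]
where $c_2:=1+\eta(1/2)$.
\fbox{}

\bigskip

\noindent
{\bf Proof of Theorem \ref{thm:main}.}
By \eqref{eqn:cond} there is $b<\infty$ such that
$b^{-1}\leq\delta^\alpha N_\delta(A)\leq b$ for all small $\delta$. By
\eqref{eqn:scale}, Theorem \ref{thm:tails} applies to $nA$ with
\begin{equation}\label{eqn:lambda}
\lambda=e^{-t}N_{1/(nt)}(A).
\end{equation}
Letting $t\to\infty$ in its first bound shows that each $\cT(nA)$ is almost
surely finite. If $\alpha=0$, then $N_\delta(A)\leq b$ for all $\delta$. Hence
$\BP(\cT(nA)>t)\leq c_1be^{-t}$ for all $n$ and all $t\geq d$, and tightness
follows because $\cT(nA)\geq0$.

Suppose that $\alpha>0$. Write $a_n=\alpha(\log n+\log\log n)$, fix $z\in\BR$
and take $t=a_n+z$, which tends to infinity with $n$. For large $n$, the number
$\lambda$ is within a factor $b$ of
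\begin{equation}\label{eqn:limit}
e^{-t}(nt)^\alpha=e^{-z}\left(\frac{t}{\log n}\right)^\alpha
\longrightarrow\alpha^\alpha e^{-z}.
\end{equation}
Theorem \ref{thm:tails} therefore gives
\begin{align*}
\limsup_{n\to\infty}\BP(\cT(nA)-a_n>z)&\leq c_1b\,\alpha^\alpha e^{-z},\\
\limsup_{n\to\infty}\BP(\cT(nA)-a_n\leq z)&\leq c_2b\,\alpha^{-\alpha}e^{z}.
\end{align*}
The first bound tends to $0$ as $z\to\infty$, and the second as $z\to-\infty$.
Since each $\cT(nA)$ is almost surely finite, the family is tight.
\fbox{}

\section{Proof of Theorem \ref{thm:gumbel}}\label{sec:gumbel}

Here we use Harris' inequality \cite{Harris}: two increasing functions of
finitely many independent Bernoulli variables have nonnegative covariance. The
step from this inequality to \eqref{eqn:assoc} below is a standard device,
which goes back to Lebowitz \cite{Leb} and Newman \cite{Newman}.

\medskip

\noindent
{\bf Proof of Theorem \ref{thm:gumbel}.}
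Write $\BD_n=\{x_1,\dots,x_M\}$ and let $t=\log M+z$, with $n$ so large that
$t\geq2$. Put $J_i=1-I_{x_i}$ and $p=\BE J_i=1-e^{-z}/M$. The sets $\cL_{x_i}$
divide their union into finitely many disjoint cells. The indicators that these
cells contain a line of $\omega_t$ are independent, and each $J_i$ is an
increasing function of them.

Let $P_k=J_1\cdots J_k$ and $S_k=J_1+\dots+J_k$. Both $P_k$ and $S_k-P_k$ are
increasing in $(J_1,\dots,J_k)\in\{0,1\}^k$. By Harris' inequality,
\[
0\leq\BE P_{k+1}-p\,\BE P_k=\Cov(P_k,J_{k+1})\leq\Cov(S_k,J_{k+1}).
\]
Multiplying by $p^{M-k-1}\leq1$ and summing over $1\leq k<M$, we find
\begin{equation}\label{eqn:assoc}
0\leq\BP(\cT(\BD_n)\leq t)-p^M\leq\sum_{i\neq j}\Cov(I_{x_i},I_{x_j}).
\end{equation}
Now apply Lemma \ref{lem:cov} with $m=e^{-z}$ and $K=t\Sep(\BD_n)$. Both $t$
and $K$ tend to infinity by hypothesis, so the right hand side of
\eqref{eqn:assoc} tends to $0$. Finally, $p^M\to\exp(-e^{-z})$.
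\fbox{}

\section{Applications}\label{sec:appl}

Since Theorem \ref{thm:tails} holds for every bounded set, it also gives a
converse to Theorem \ref{thm:main}.

\begin{prop}\label{prop:converse}
Let $A$ be nonempty and bounded, and let $\alpha>0$. If the family
$\cT(nA)-\alpha(\log n+\log\log n)$, $n\geq2$, is tight, then \eqref{eqn:cond}
holds.
\end{prop}

\noindent
{\bf Proof.}
With $a_n$ as above, choose $z$ such that $\BP(|\cT(nA)-a_n|<z)\geq1/2$ for all
$n$. For large $n$, Theorem \ref{thm:tails} then forces $\lambda\leq4c_2$ at
$t=a_n+z$, and $\lambda\geq1/(2c_1)$ at $t=a_n-z$. By \eqref{eqn:lambda} and
\eqref{eqn:limit}, the quantity $\delta^\alpha N_\delta(A)$ is bounded above
along $\delta=1/(n(a_n+z))$, and bounded away from zero along
$\delta=1/(n(a_n-z))$. Both sequences tend to $0$, and in each the ratio of
consecutive terms tends to $1$. Monotonicity of $N_\delta(A)$ extends the
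bounds to all small $\delta$.
\fbox{}

\medskip

When \eqref{eqn:cond} fails, we still recover the first order bounds of
\cite[Theorem 2.1]{BM}.

\begin{prop}\label{prop:firstorder}
Let $A$ be nonempty and bounded, and let $z\in\BR$. Then
$\BP(\cT(nA)\leq\beta\log n+z)$ tends to $0$ if $\beta<\underline{\dim}_B(A)$,
and to $1$ if $\beta>\overline{\dim}_B(A)$.
\end{prop}

\noindent
{\bf Proof.}
The claim is trivial for $\beta<0$, and the case
$\beta=0<\underline{\dim}_B(A)$ follows by increasing $\beta$. So let $\beta>0$
and $t=\beta\log n+z$. Since $\log(nt)\sim\log n$, equation \eqref{eqn:lambda}
gives
\[
\frac{\log\lambda}{\log n}=\frac{\log N_{1/(nt)}(A)}{\log(nt)}-\beta+o(1).
\]
Thus $\lambda\to\infty$ in the first case and $\lambda\to0$ in the second, and
Theorem \ref{thm:tails} completes the proof.
\fbox{}

\end{document}
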